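\documentclass{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\KS}{C}
\DeclareMathOperator{\poly}{poly}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Space-Bounded Version of Muchnik's Theorem via a Single Polynomial Hash Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Muchnik's theorem via a single hash function}
\institute{}
\maketitle

\begin{abstract}
Muchnik's theorem says that a string $a$ can be recovered from a string $b$ and a fingerprint of optimal length, the fingerprint being simple conditional on $a$. Musatov proved a space-bounded version with logarithmic accuracy, using extractors, constant-depth circuits for approximate counting, the Nisan--Wigderson generator and a recursion over exceptional strings.

We give a short self-contained proof that uses none of these. The fingerprint is a prefix of $f(a)$, where $f$ is one polynomial of degree $O(n)$ over the field with $2^n$ elements. A union bound shows that a suitable $f$ exists, and exhaustive search finds it within the permitted space.
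\end{abstract}

\section{Introduction}
An upper bound on Kolmogorov complexity is often obtained by hashing. One shows that a random function has few collisions on the strings of interest, and lets the decoder search for the first such function. When space is bounded, this plan meets an obstacle: a random function on $n$-bit strings has an exponentially long table, which the decoder cannot store. For Muchnik's conditional complexity theorem~\cite{muchnik}, the obstacle has been overcome by explicit extractors~\cite{mrs}, with polylogarithmic accuracy, and by the Nisan--Wigderson generator~\cite{musatov}, with logarithmic accuracy.

We observe that much less randomness is needed. The hash function has to control only $2^{O(n)}$ events, one for each condition and each hash value, and every event says that some $O(n)$ strings collide. So $O(n)$-wise independence suffices, and a random polynomial of degree $O(n)$ provides it. Such a polynomial occupies $O(n^2)$ bits, so the decoder can try them all.

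The ingredients are classical. Polynomials as a source of limited independence go back to Joffe~\cite{joffe} and to Wegman and Carter~\cite{wc}, and our collision estimate is the usual maximum-load bound for such hash functions. Describing strings by hash values goes back to Sipser~\cite{sipser}; see also~\cite{bfl}. The closest argument we know is that of Vinodchandran and Zimand~\cite{vz}. They note that the quality of Sipser's list of linear hash functions can be tested in polynomial space (with advice, in their setting), and then use a hardness assumption to generate a good list in polynomial time. From Musatov~\cite{musatov} we take two ideas: to handle only the sets defined by the possible conditions, rather than all small sets, and to search for a short seed that is good for all of them.

The result is a proof of the main theorem of~\cite{musatov} at full strength, which consists of one counting estimate and one search loop. We know of no earlier proof that avoids both pseudo-random generators and explicit extractors or dispersers.

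Section~\ref{pre} fixes the model and recalls polynomial hashing. Section~\ref{main} reviews the known forms of Muchnik's theorem and gives the proof.

\section{Preliminaries}\label{pre}
\subsection{Kolmogorov complexity}
Our machines have read-only inputs and a write-only output, and space is counted on the work tapes. For a machine $\U$, let $\KS^s(x|y)$ be the least length of a program $q$ such that $\U(q,y)$ prints $x$ and halts, using at most $s$ cells. An empty condition $y$ is omitted, and $\KS$ without a superscript is complexity with no space bound. We fix an optimal $\U$: it simulates any other machine at the cost of an additive constant in program length and a constant factor in space. As in~\cite{musatov}, the conclusions of theorems are read up to these constants. We assume $n,s\ge4$ to keep all logarithms positive.

There are fewer than $2^k$ programs shorter than $k$. Hence, for any $y$ and $s$, fewer than $2^k$ strings $x$ satisfy $\KS^s(x|y)<k$. Also, $\KS^{O(1)}(x)\le|x|+O(1)$, since copying the program to the output needs no work space.

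\subsection{Polynomial hashing}
Let $\F$ be the field with $2^n$ elements. We represent its elements by $n$-bit strings, as residues modulo the lexicographically first irreducible polynomial of degree $n$ over $\F_2$. Finding this modulus by trial division and doing arithmetic in $\F$ take $O(n)$ space. A string $x$ of length less than $n$ is identified with the element $0\ldots01x$ of $\F$; different strings give different elements. Thus a polynomial $f$ over $\F$ assigns to $x$ an $n$-bit string $f(x)$.

Let $x_1,\dots,x_t\in\F$ be distinct. By Lagrange interpolation, the map $f\mapsto(f(x_1),\dots,f(x_t))$ is a bijection from the polynomials of degree less than $t$ onto $\F^t$. So for a uniformly random such polynomial these $t$ values are independent and uniform. In particular, for every string $p$ of length $k\le n$,
\begin{equation}\label{indep}
\Pr\nolimits_f\bigl[\,f(x_1),\dots,f(x_t)\text{ all begin with }p\,\bigr]=2^{-kt}.
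\end{equation}

\section{Muchnik's theorem}\label{main}
\subsection{Earlier versions}
The results in this subsection are background and are not used in the proof. The original theorem has no resource bounds.

\begin{theorem}[Muchnik~\cite{muchnik}]\label{th-muchnik}
If $\KS(a)<n$ and $\KS(a|b)<k$, then some string $p$ with $\KS(p)\le k+O(\log n)$ has both $\KS(a|p,b)$ and $\KS(p|a)$ of order $O(\log n)$.
\end{theorem}

Musatov, Romashchenko and Shen~\cite{mrs} gave a space-bounded analogue for strings of length at most $n$ with $\KS^s(a|b)<k$. There $a$ is decoded in space $O(s)+\poly(n)$, the string $p$ is computed in space $\poly(n)$, and both steps need $O(\log^3n)$ bits of advice. Musatov~\cite{musatov} lowered the advice to $O(\log\log s+\log n)$ bits, allowing space $O(s)+\poly(n)$ for both steps. This is the statement we prove, as Theorem~\ref{th-main} below.

Both proofs choose $p$ among the neighbours of $a$ in a bipartite graph. Some strings have no usable neighbour and are passed to a second graph, then to a third, and so on, and the space used by this recursion has to be controlled. The proof in~\cite{musatov} also shows that the required graph property survives derandomization, by testing it approximately with a constant-depth circuit.

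Two later developments are related. Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} and Teutsch~\cite{teutsch} made $p$ in Theorem~\ref{th-muchnik} computable from $a$ in polynomial time with logarithmic advice; see also Zimand~\cite{zimand}. These works combine layered on-line matching with the explicit dispersers of~\cite{tuz}. Musatov~\cite{musatov-ext}, again using the Nisan--Wigderson generator, showed that in the space-bounded setting a string has a ``universal code'' serving all conditions. Our fingerprint also turns out to be independent of $b$.

\subsection{Plan of the proof}
A decoder who knows $b$ has fewer than $2^k$ candidates for $a$. The first $k$ bits of a hash value distribute them among $2^k$ buckets. In Sect.~\ref{sect-balanced} we show that some polynomial leaves only $O(n)$ candidates in every bucket, for every $b$ at once. In Sect.~\ref{sect-search} we find the first such polynomial in small space. In Sect.~\ref{sect-proof} we take $p$ to be the name of the bucket containing $a$; the position of $a$ inside it costs $O(\log n)$ bits.

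\subsection{Balanced polynomials}\label{sect-balanced}
Fix $n$ and $s$, and put $t=2n+2$. For a polynomial $f$ over $\F$ and strings $y$, $p$ with $|y|<n$ and $|p|\le n$, define the \emph{bucket}
$$
B_f(y,p)=\bigl\{\,x : |x|<n,\ \ \KS^s(x|y)<|p|,\ \ f(x)\text{ begins with }p\,\bigr\}.
$$
Call $f$ \emph{balanced} if its degree is less than $t$ and each of its buckets has fewer than $t$ elements.

\begin{lemma}\label{exists}
A balanced polynomial exists.
\end{lemma}
\begin{proof}
Choose $f$ uniformly among the polynomials of degree less than $t$. Fix $y$ and $p$, and let $k=|p|$. Fewer than $2^k$ strings satisfy the first two conditions in the definition of $B_f(y,p)$, and these conditions do not involve $f$. By~\eqref{indep}, any $t$ of these strings all satisfy the third condition with probability $2^{-kt}$. Therefore
$$
\Pr\nolimits_f\bigl[\,|B_f(y,p)|\ge t\,\bigr]\le\binom{2^k}{t}2^{-kt}\le\frac1{t!}\le2^{1-t}=2^{-2n-1}.
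$$
There are fewer than $2^n\cdot2^{n+1}$ pairs $(y,p)$, so with positive probability all buckets have fewer than $t$ elements.\qed
\end{proof}

\subsection{Space-bounded search}\label{sect-search}
Order the polynomials of degree less than $t$ lexicographically by their lists of coefficients.

\begin{lemma}\label{search}
Given $n$ and $s$, one can find the first balanced polynomial $f$, and decide membership in any of its buckets, in space $O(s+n^2)$.
\end{lemma}
\begin{proof}
The inequality $\KS^s(x|y)<k$, where $|x|,|y|<n$ and $k\le n$, is decided in the standard way (as in~\cite{mrs}). Run the programs shorter than $k$ on $y$ one after another, comparing their output with $x$. Abort a run if it uses more than $s$ cells, or makes more steps than there are configurations. The number of configurations is at most $2^{O(s)}n^2$, so the whole test, step counter included, takes space $O(s+n)$.

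A polynomial $f$ of degree less than $t$ is stored in $tn=O(n^2)$ bits and evaluated by Horner's rule in $O(n)$ further space. So we can decide whether $x\in B_f(y,p)$ in space $O(s+n^2)$.

Now try all such $f$ in order. For each of them, go through all pairs $(y,p)$ and count the strings $x$ in $B_f(y,p)$. Stop at the first $f$ for which all counts are below $t$; it exists by Lemma~\ref{exists}. Only the current $f$, $y$, $p$, $x$ and one counter are kept, and all membership tests reuse the same space.\qed
\end{proof}

\subsection{Proof of the theorem}\label{sect-proof}
The following is the main theorem of~\cite{musatov}, with its $\poly(n)$ terms made explicit and with $O(1)$ in place of $O(\log n)$ in the second item.

\begin{theorem}\label{th-main}
Suppose that $|a|,|b|<n$ and $\KS^s(a|b)<k$. Then there is a string $p$ of length at most $k$ such that
\begin{itemize}
\item[\textbullet] $\KS^{O(s+n^2)}(a|p,b)=O(\log\log s+\log n)$;
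\item[\textbullet] $\KS^{s}(p)\le k+O(1)$;
\item[\textbullet] $\KS^{O(s+n^2)}(p|a)=O(\log\log s+\log n)$.
\end{itemize}
The hidden constants depend only on $\U$.
\end{theorem}
\begin{proof}
The second item follows from $|p|\le k$, because $\KS^{O(1)}(p)\le|p|+O(1)$. If $k>n$, then $p=a$ satisfies the other two. So let $k\le n$.

As in~\cite{musatov}, we round the space bound up to a power of two. Put $r=\lceil\log_2s\rceil$, so that $s\le2^r<2s$ and $r$ has $O(\log\log s)$ binary digits. Let $f$ be the first balanced polynomial for the parameters $n$ and $2^r$. By Lemma~\ref{search}, it can be computed from $n$ and $r$ in space $O(s+n^2)$. Define
$$
p=\text{the first $k$ bits of }f(a).
$$

To obtain $p$ from $a$, we are given $n$, $r$ and $k$. We find $f$, evaluate it at $a$ and print the first $k$ bits. This proves the third item.

Since $\KS^{2^r}(a|b)\le\KS^s(a|b)<k=|p|$, the string $a$ lies in the bucket $B_f(b,p)$, taken with the space bound $2^r$. Let $j$ be its position in this bucket, in lexicographic order. As $f$ is balanced, $j<2n+2$. To obtain $a$ from $p$ and $b$, we are given $n$, $r$ and $j$. We find $f$, go through the strings of length less than $n$, and print the $j$th one that belongs to $B_f(b,p)$. The three numbers take $O(\log\log s+\log n)$ bits, and by Lemma~\ref{search} the space used is $O(s+n^2)$. This proves the first item.\qed
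\end{proof}

\begin{remark}
The polynomial $f$ depends on neither $b$ nor $k$. So the single string $f(a)$ is a universal code (cf.~\cite{musatov-ext}): for every $k\le n$, its $k$-bit prefix serves all $b$ with $|b|<n$ and $\KS^s(a|b)<k$.
\end{remark}

\begin{remark}
The argument does not reprove Theorem~\ref{th-muchnik}. Lemma~\ref{exists} holds for unbounded complexity too, but the test in Lemma~\ref{search} needs a space bound. Bauwens~\cite{bauwens} points out a similar obstacle to fixing the random bits of a hashing protocol in the unbounded setting.
\end{remark}

\end{document}
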